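\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lhq}{\mathcal{L}_{\hbar,q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\hL}{\hat L}
\newcommand{\hmu}{\hat\mu}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pf}{\noindent{\bf Proof\ \ }}
\newcommand{\eop}{\hfill\rule{6.5pt}{6.5pt}\medskip}

\title{A short proof of the higher Cayley-Hamilton\\
and Newton identities on non-commutative orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generating matrix of the modified Reflection Equation Algebra of an
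even Hecke symmetry extends to matrices $L_{(m)}$ on the $q$-symmetric
powers of the basic space. Gurevich and Saponov obtained the
Cayley-Hamilton identities for these matrices, and the values of
$\Tr_R L_{(m)}^s$, for symmetries of rank two. In higher rank their
formulae were conjectural. We prove both results in every rank without
using representations. The Cayley-Hamilton identities follow from a
telescoping sum and a lemma on divisibility of polynomials. The traces
follow from the same sum by taking residues.
\end{abstract}

{\bf AMS Mathematics Subject Classification:} 17B37, 81R50, 20C08

\section{Introduction}

Vector bundles enter non-commutative (NC) geometry as finitely generated
projective modules, that is, as idempotent matrices over a given algebra.
A matrix annihilated by a numerical polynomial with simple roots supplies
one idempotent for each root. In \cite{GS} Gurevich and Saponov used this
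observation to construct analogs of line bundles on quantized orbits in
$gl(n)^*$. Their construction rests on a series of Cayley-Hamilton (CH)
identities, and our purpose is to give a short proof of these identities.

We first recall the objects involved. Let $V$ be an $n$-dimensional space
over $\K=\mathbb{C}$ or $\mathbb{R}$. A {\em Hecke symmetry} is an
operator $R$ on $V^{\otimes2}$ such that
$$
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q)(R+q^{-1})=0 .
$$
As in \cite{GS}, the number $q\ne0$ is not a root of unity, and $R$ is
skew-invertible and {\em even of rank} $p$: its $q$-antisymmetrizer of
order $p$ has rank one and that of order $p+1$ vanishes. The {\em modified
Reflection Equation Algebra} (mREA) $\lhq$ is generated by the entries of
an $n\times n$ matrix $L$ subject to
\begin{equation}
RL_1RL_1-L_1RL_1R=\hbar\,(RL_1-L_1R),\qquad L_1=L\otimes I .
\label{RE}
\end{equation}
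By \cite{GPS}, $L$ satisfies the {\em basic} CH identity, which has degree
$p$ and central coefficients. Denote its roots by $\mu_1,\dots,\mu_p$. An
{\em NC orbit} is the quotient of $\lhq$ in which these roots are given
numerical values.

Put $k_q=(q^k-q^{-k})/(q-q^{-1})$, and let $S^{(m)}$ be the $q$-symmetrizer
on $V^{\otimes m}$. The extension of $L$ to the image $V_{(m)}$ of
$S^{(m)}$ is
\begin{equation}
L_{(m)}=q^{1-m}m_q\,S^{(m)}L_1S^{(m)},
\label{Lm}
\end{equation}
and $S^{(m)}$ serves as the unit matrix on $V_{(m)}$. Let
$\bk=(k_1,\dots,k_p)$ run over the sequences of nonnegative integers with
$|\bk|=k_1+\dots+k_p=m$. The {\em higher CH identity} is
\begin{equation}
\prod_{|\bk|=m}\bigl(L_{(m)}-\mu_\bk(m)\,S^{(m)}\bigr)=0,
\label{hCH}
\end{equation}
where
\begin{equation}
q^{m-1}\mu_\bk(m)=\sum_{i=1}^p q^{k_i-m}(k_i)_q\,\mu_i
+\hbar\sum_{i=2}^p q^{k_1+\dots+k_i-m}(k_i)_q\,(k_1+\dots+k_{i-1})_q .
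\label{roots}
\end{equation}
It is accompanied by the {\em higher Newton identities}
\begin{equation}
\begin{gathered}
\Tr_R L_{(m)}^s=q^{-p}\sum_{|\bk|=m}\mu_\bk(m)^s\,d_\bk(m),\\
d_\bk(m)=\prod_{i<j}
\frac{q^{k_i-k_j}\mu_i-q^{k_j-k_i}\mu_j-\hbar\,(k_i-k_j)_q}{\mu_i-\mu_j}.
\end{gathered}
\label{hN}
\end{equation}

The main result of \cite{GS} is (\ref{hCH}) for $p=2$ (Proposition 21 and
Corollary 22 there). The general case is stated there as Conjecture 19 and
goes back to \cite{GLS}. The proof in \cite{GS} evaluates $L_{(m)}$ in a
series of representations and diagonalizes the result by a computation with
Young projectors. To return to the algebra one needs the representations to
separate its elements, which for a general Hecke symmetry is assumed there.
Formula (\ref{hN}) is Proposition 23 of \cite{GS}. It is derived from
$q$-dimensions and is conditional for $p>2$. More recently, the values of
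the $\mu_i$ in finite dimensional representations were computed for all
$p$ in \cite{GSZ}. We know of no earlier proof of (\ref{hCH}) and
(\ref{hN}) for arbitrary even Hecke symmetries.

We prove both formulae for all $p$, directly in the algebra. The idea is
seen at $\hbar=0$. Up to a factor, $L_{(m)}$ is the restriction to
$V_{(m)}$ of a sum of commuting matrices $X_1,\dots,X_m$. Put
$P(z)=\prod_i(z-\mu_i)$ and $Q(z)=\prod_j(z-X_j)$. For complex polynomials,
$Q$ divides $PQ'$ exactly when each root of $Q$ is a root of $P$. A
telescoping sum shows that the same divisibility holds on $V_{(m)}$, with
the $q$-derivative in place of $Q'$. Multiple roots are then replaced by
strings $\mu_i,q^2\mu_i,q^4\mu_i,\dots$, and summing the strings gives
(\ref{roots}). A short induction makes this argument valid over any
commutative algebra, so we need no genericity, flatness or faithfulness.

Several ingredients are known. The $X_j$ are the Jucys-Murphy elements of a
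cyclotomic Hecke algebra, and the strings are their eigenvalues on
multipartitions with one-row components \cite{AK}. Once this is noticed,
one could also reach (\ref{hCH}) through the basis theorem and the
classification of generic irreducible representations in \cite{AK}. In the
same language the $d_\bk(m)$ are, up to normalization, weights of a Markov
trace; such weights are studied in \cite{GIM,OR}. We use none of this
theory. Formula (\ref{key}) below is an operator form of the generating
function of the one-row Hall-Littlewood polynomials \cite[III.2]{Ma}.
Removing the tensor factors one at a time by partial traces is also a
familiar device, cf.\ \cite{OP,GSZ}.

Section 2 fixes the notation and lists the facts we quote. Identity
(\ref{hCH}) is proved in section 3, and (\ref{hN}) in section 4.

\section{Reflection Equation Algebra: notation and known facts}

Throughout the paper
$$
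t=q^2,\qquad \zeta=q-q^{-1},\qquad [k]=1+t+\dots+t^{k-1}=q^{k-1}k_q .
$$
We write $R_j$ for $R$ acting in the factors $j,j+1$ of $V^{\otimes m}$,
and $M_1$ for a matrix $M$ acting in the first factor. The Hecke condition
reads $R_j-R_j^{-1}=\zeta$. The $q$-symmetrizer $S=S^{(m)}$ is an
idempotent with the standard properties (see \cite{G})
\begin{equation}
R_jS=SR_j=qS\quad(j<m),\qquad
m_q\,S=S'\bigl(q^{m-1}+(m-1)_qR_{m-1}^{-1}\bigr)S'\quad(m\ge2).
\label{S}
\end{equation}
Here $S'=S^{(m-1)}$ acts in the first $m-1$ factors, $S^{(1)}=I$ and
$S^{(0)}=1$.

Skew-invertibility means that $\Tr_{(2)}R_{12}\Psi_{23}$ is the flip of the
factors $1$ and $3$ for some operator $\Psi$. The $R$-trace is
$\Tr_RM=\Tr(CM)$ with $C=\Tr_{(2)}\Psi_{12}$, and $\Tr_{R(j)}$ denotes it
applied in the $j$-th factor. For a matrix $M$ with entries in any algebra
one has \cite[section 2]{GPS}
\begin{equation}
\Tr_RI=q^{-p}p_q,\qquad \Tr_{R(2)}R_1=I,\qquad
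\Tr_{R(2)}\bigl(R_1^{-1}M_1R_1\bigr)=(\Tr_RM)\,I .
\label{tr}
\end{equation}

By the Hecke condition, the shifted matrix $\hL=L-\hbar\zeta^{-1}I$
satisfies (\ref{RE}) with zero right hand side. The only result on the
algebra that we quote is the following one, on which the definition of
the $\mu_i$ rests.

\begin{proposition}[{\cite[Propositions 1 and 2]{GPS}}]
There are central elements $\sigma_0=1$, $\sigma_1,\dots,\sigma_p$ such that
\begin{equation}
P(\hL)=0,\qquad\mbox{where}\quad P(z)=\sum_{k=0}^p(-1)^k\sigma_kz^{p-k},
\label{bCH}
\end{equation}
\begin{equation}
\sum_{j=1}^k(-1)^{j-1}\sigma_{k-j}\,\Tr_R\hL^j=q^{-k}k_q\,\sigma_k,
\qquad 1\le k\le p .
\label{bN}
\end{equation}
\end{proposition}

To adjoin the roots, let $\Lambda\subset\K[\hmu_1,\dots,\hmu_p]$ be the
ring of symmetric polynomials. Map its elementary generators to the
$\sigma_k$ and put
$$
\A=\lhq\otimes_\Lambda\K[\hmu_1,\dots,\hmu_p],\qquad
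\mu_i=\hmu_i+\hbar\zeta^{-1}.
$$
Then $P(z)=\prod_i(z-\hmu_i)$. The algebra $\A$ contains $\lhq$, since the
polynomial ring has a $\Lambda$-basis containing $1$. Every NC orbit is a
quotient of $\A$. So it is enough to work with matrices over $\A$.

\begin{remark}{\rm
In \cite{GS} the transpose of $L_{(m)}$ is defined as the image of a split
Casimir element under the representation on $V_{(m)}$. The fundamental
representation $\pi$ sends this element to the transpose of $L$. On
$V^{\otimes m}$ a generator $l$ acts by
$\sum_{j=1}^m{\cal R}_{j-1}^{-1}\cdots{\cal R}_1^{-1}\pi(l)_1
{\cal R}_1^{-1}\cdots{\cal R}_{j-1}^{-1}$, where ${\cal R}$ is the
transpose of $R$. Between two symmetrizers each ${\cal R}_i^{-1}$ becomes
$q^{-1}$. Since $\sum_{j=1}^mt^{1-j}=q^{1-m}m_q$, that definition gives
exactly (\ref{Lm}).}
\end{remark}

Finally, introduce the Jucys-Murphy elements
$$
X_1=\hL_1,\qquad X_{j+1}=R_jX_jR_j .
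$$
We recall why they commute. The braid relations show that $R_j$ commutes
with $X_i$ for $i\ne j,j+1$. The reflection equation says that $X_1$
commutes with $X_2$, and hence with every $X_k$. Thus for $i<k$ the matrix
$X_k$ commutes with $X_1,R_1,\dots,R_{i-1}$, and so with $X_i$.

Moreover, $R_jX_j=X_{j+1}R_j^{-1}$ and $R_j^{-1}X_{j+1}=X_jR_j$. Together
with the Hecke condition, this shows that $R_j$ commutes with $X_jX_{j+1}$
and $X_j+X_{j+1}$. Hence symmetric polynomials in $X_1,\dots,X_m$ commute
with $R_1,\dots,R_{m-1}$ and with $S$. Define $\hL_{(m)}$ by (\ref{Lm})
with $\hL$ in place of $L$. From $SX_jS=t^{j-1}S\hL_1S$ we get
\begin{equation}
(X_1+\dots+X_m)\,S=t^{m-1}\hL_{(m)} .
\label{sum}
\end{equation}

\section{The higher Cayley-Hamilton identities}

The $R$-trace and relations (\ref{bN}) are not used in this section. All
fractions in $z$ are expanded as formal Laurent series in $z^{-1}$. Define
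the $q$-derivative of a polynomial $F$ by
$$
DF(z)=\frac{F(z)-F(z/t)}{z-z/t},
$$
and put
$$
Q(z)=\prod_{j=1}^m(z-X_j),\qquad
\Pi_j(z)=\prod_{i<j}(z/t-X_i)\prod_{j<i\le m}(z-X_i),\qquad
G(z)=(z-\hL)^{-1}.
$$
By (\ref{bCH}), the series $P(z)G(z)=(P(z)-P(\hL))(z-\hL)^{-1}$ is a
polynomial in $z$.

\begin{lemma}\label{lem:tel}
We have
\begin{eqnarray}
\Pi_{j+1}S&=&q^{-1}R_j^{-1}\,\Pi_jS,\qquad 1\le j<m,\label{step}\\
(DQ)\,S&=&q^{1-m}m_q\;Q\,SG_1S .\label{key}
\end{eqnarray}
\end{lemma}

\pf
Since $R_j^{-1}X_{j+1}=X_jR_j$ and $R_jS=qS$,
$$
q^{-1}R_j^{-1}(z-X_{j+1})\,S=(z/t-X_j)\,S .
$$
The other factors of $\Pi_j$ and $\Pi_{j+1}$ are the same and commute with
$R_j$. This proves (\ref{step}). Consequently
$S\Pi_jS=t^{1-j}S\Pi_1S=t^{1-j}Q\,SG_1S$. It remains to sum over $j$,
because $\sum_j(z-z/t)\Pi_j$ telescopes to $Q(z)-Q(z/t)$.
\eop

The second lemma concerns commutative algebras only.

\begin{lemma}\label{lem:div}
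Let $\B$ be a commutative unital $\K$-algebra, possibly zero, and let
$m,p\ge0$. Consider polynomials
$$
U=(z-a_1)\cdots(z-a_p),\qquad W=z^m-xz^{m-1}+\cdots
$$
over $\B$, where $a_i\in\B$ and $x=0$ if $m=0$. If $W$ divides $U\cdot DW$,
then
\begin{equation}
\prod_{|\bk|=m}\Bigl(x-\sum_{i=1}^p[k_i]\,a_i\Bigr)=0 .
\label{prod}
\end{equation}
\end{lemma}

\pf
We use induction on $m+p$, for all $\B$ at once. If $m=0$, the product is
$x=0$. If $p=0<m$, the monic polynomial $W$ divides $DW$, which has smaller
degree. So $DW=0$. Its coefficient at $z^{m-1}$ is the invertible scalar
$q^{1-m}m_q$, whence $\B=0$.

Let now $m,p>0$. Write the product (\ref{prod}) as $F_0F_1$, where $F_0$
collects the factors with $k_p=0$ and $F_1$ those with $k_p>0$. Put $a=a_p$
and divide by $z-a$:
$$
U=(z-a)\,\tilde U,\qquad W=(z-a)\,\tilde W+u,\qquad u\in\B .
$$
We show that $uF_0=0$ and $F_1\in u\B$, which gives $F_0F_1=0$.

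The polynomial $u\,\tilde U\,DW=W\,\tilde U\,DW-\tilde W\,U\,DW$ is
divisible by $W$. Thus $u$ annihilates the remainder of $\tilde U\,DW$
modulo the monic polynomial $W$. In other words, $W$ divides $\tilde U\,DW$
over $\B/{\rm Ann}(u)$. The case $(m,p-1)$ gives $uF_0=0$.

Over $\B/u\B$ we have
$$
W=(z-a)\,\tilde W,\qquad DW=\tilde W+t^{-1}(z-ta)\,D\tilde W .
$$
Cancelling the monic factor $z-a$ in the hypothesis, we find that
$\tilde W$ divides $\tilde U\,DW$. Hence it divides
$(z-ta)\,\tilde U\,D\tilde W$. Apply the case $(m-1,p)$, in which $x$ is
replaced by $x-a$ and $a_p$ by $ta$. Since $a+[k]\,ta=[k+1]\,a$, the
vanishing product is $F_1$. So $F_1\in u\B$.
\eop

\begin{proposition}\label{prop:CH}
For every rank $p$ and every $m\ge1$,
$$
\prod_{|\bk|=m}\bigl(\hL_{(m)}-\hmu_\bk(m)\,S\bigr)=0,\qquad
\hmu_\bk(m)=t^{1-m}\sum_{i=1}^p[k_i]\,\hmu_i .
$$
\end{proposition}

\pf
Let $\B$ consist of the matrices $f(X_1,\dots,X_m)S$, where $f$ is a
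symmetric polynomial with coefficients in $\K[\hmu_1,\dots,\hmu_p]$. It is
a commutative algebra with unit $S$. The series $Q^{-1}P\,(DQ)\,S$ has
coefficients in $\B$. By (\ref{key}) it equals $q^{1-m}m_q\,S(PG)_1S$, so
it is a polynomial. Therefore Lemma \ref{lem:div} applies to $U=PS$ and
$W=QS$. By (\ref{sum}), here $x=t^{m-1}\hL_{(m)}$.
\eop

\begin{corollary}\label{cor:CH}
Identity (\ref{hCH}) with the roots (\ref{roots}) holds for all $p$, $m$
and $\hbar$. It has degree $\binom{m+p-1}{m}$ and its coefficients are
central elements of $\lhq$. In particular, it holds on every NC orbit.
\end{corollary}

\pf
Sum the identity $[a+b]-[a]-[b]=\zeta q^{a+b-1}a_qb_q$ over $i=2,\dots,p$,
with $a=k_1+\dots+k_{i-1}$ and $b=k_i$. This turns (\ref{roots}) into
$$
t^{m-1}\mu_\bk(m)=\sum_i[k_i]\,\mu_i
+\frac{\hbar}{\zeta}\Bigl([m]-\sum_i[k_i]\Bigr)
=t^{m-1}\hmu_\bk(m)+\frac{\hbar}{\zeta}\,[m].
$$
By (\ref{Lm}) we also have
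$t^{m-1}L_{(m)}=t^{m-1}\hL_{(m)}+\hbar\zeta^{-1}[m]\,S$. So the factors of
(\ref{hCH}) are those of Proposition \ref{prop:CH}. The coefficients of the
identity are symmetric in the $\hmu_i$, and hence are polynomials in the
$\sigma_k$.
\eop

\begin{remark}{\rm
For $p=2$ and $\bk=(s,m-s)$ the roots are given by
$$
q^{m-1}\mu_\bk(m)=q^{s-m}s_q\,\mu_1+q^{-s}(m-s)_q\,\mu_2
+\hbar\,s_q(m-s)_q .
$$
This is Proposition 21 and Corollary 22 of \cite{GS}. (Those two statements
have $q^{1-m}$ on the left by a misprint; their proofs and Conjecture 19
have $q^{m-1}$.) We did not assume the $\mu_i$ to be distinct.}
\end{remark}

\section{The higher Newton identities}

We begin with the known generating function form of (\ref{bN}), cf.\
\cite{GSZ}:
\begin{equation}
\Tr_RG(z)=\frac{t^{-p}}{\zeta z}\Bigl(\frac{P(tz)}{P(z)}-1\Bigr).
\label{trG}
\end{equation}
To check it, multiply by $P(z)$. Both sides become polynomials of degree
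less than $p$. By (\ref{tr}) and (\ref{bN}), the coefficient at
$z^{p-1-k}$ on the left is
$(-1)^k\sigma_k(q^{-p}p_q-q^{-k}k_q)=(-1)^k\sigma_k(t^{-k}-t^{-p})/\zeta$,
the same as on the right.

For a symmetric function $f$ of $|\bk|$ variables, let $f(\bk)$ be its
value on the union of the strings
$\hmu_i,\,t\hmu_i,\dots,t^{k_i-1}\hmu_i$, $1\le i\le p$. Put also
$$
P_\bk(z)=\prod_{i=1}^p(z-t^{k_i}\hmu_i),\qquad
w_\bk=q^{(1-2p)|\bk|}\prod_{i<j}
\frac{t^{k_i}\hmu_i-t^{k_j}\hmu_j}{\hmu_i-\hmu_j}.
$$

\begin{proposition}\label{prop:N}
Let $f$ be a symmetric polynomial in $m\ge0$ variables with coefficients in
$\K[\hmu_1,\dots,\hmu_p]$. Then the rational function
$\sum_{|\bk|=m}w_\bk f(\bk)$ is a polynomial in the $\hmu_i$, and in $\A$
$$
\Tr_{R(1\dots m)}\bigl(f(X_1,\dots,X_m)\,S\bigr)=\sum_{|\bk|=m}w_\bk f(\bk).
$$
\end{proposition}

\pf
The case $m=0$ is trivial. We compute the trace in the last factor and then
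use induction on $m$.

{\bf Step 1.} Put $Y=\prod_{j<m}(z/t-X_j)(z-X_j)^{-1}$. We claim that
\begin{equation}
\Tr_{R(m)}\bigl((z-X_m)^{-1}S\bigr)=K\,S',\qquad
K=\frac{q^{1-2p}}{(t^m-1)\,z}\Bigl(\frac{P(tz)}{P(z)\,Y}-1\Bigr).
\label{K}
\end{equation}
For $m=1$ this is (\ref{trG}), so let $m\ge2$. Define $H_1=G_1$ and
$H_{j+1}=R_j^{-1}H_jR_j$. Iterating (\ref{step}) gives
$\Pi_mS=t^{1-m}QH_mS$, that is,
\begin{equation}
(z-X_m)^{-1}S=t^{1-m}\,Y^{-1}H_mS .
\label{XH}
\end{equation}
By the braid relations $H_m$ commutes with $R_1,\dots,R_{m-2}$, and hence
with $S'$. From (\ref{tr}) we get $\Tr_{R(m)}H_m=\Tr_RG$ by iteration, and
$\Tr_{R(m)}R_{m-1}^{-1}=1-\zeta q^{-p}p_q=t^{-p}$. Therefore, by (\ref{S}),
\begin{align*}
m_q\Tr_{R(m)}(H_mS)
&=S'\,\Tr_{R(m)}\bigl(q^{m-1}H_m+(m-1)_qR_{m-1}^{-1}H_{m-1}\bigr)S'\\
&=q^{m-1}(\Tr_RG)\,S'+t^{-p}(m-1)_q\,S'G_1S'\\
&=\frac{q^{m-1}t^{-p}}{\zeta z}\Bigl(\frac{P(tz)}{P(z)}-Y\Bigr)S' .
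\end{align*}
The last line uses (\ref{trG}) and formula (\ref{key}) for $m-1$ factors,
which reads
$$
(m-1)_q\,S'G_1S'=\frac{q^{m-1}}{\zeta z}\,(1-Y)\,S' .
$$
Since $Y$ acts trivially in the last factor and $\zeta q^mm_q=t^m-1$,
formula (\ref{XH}) now gives (\ref{K}).

{\bf Step 2.} Regard $K$ as a function of $z$ and of variables
$x_1,\dots,x_{m-1}$ put in place of the $X_j$. Let $g$ be the coefficient
at $z^{-1}$ in $f(x_1,\dots,x_{m-1},z)\,K$. It is a symmetric polynomial
over $\K[\hmu_1,\dots,\hmu_p]$, and by (\ref{K})
$$
\Tr_{R(m)}\bigl(f(X_1,\dots,X_m)\,S\bigr)=g(X_1,\dots,X_{m-1})\,S' .
$$
By induction, both assertions follow once we prove
\begin{equation}
\sum_{|\br|=m-1}w_\br\,g(\br)=\sum_{|\bk|=m}w_\bk f(\bk).
\label{rec}
\end{equation}
This is an identity of rational functions in independent variables
$\hmu_i$.

On the strings of $\br$ the product $Y$ telescopes, and
$P(z)Y=t^{1-m}P_\br(z)$. Thus $K$ is regular at $z=0$, and its only poles
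are the simple poles $z=t^{r_i}\hmu_i$. The value $g(\br)$ is the sum of
the residues of $fK$ at these points. The $i$-th of them extends the $i$-th
string by one term. If $\bk$ is obtained from $\br$ by adding $1$ to $r_i$,
this pole contributes to $w_\br\,g(\br)$ the amount
$$
f(\bk)\,\frac{t^m}{t^m-1}\,\frac{P(t^{k_i}\hmu_i)}{t^{k_i}\hmu_i}\cdot
\frac{q^{1-2p}\,w_\br}{P'_\br(t^{r_i}\hmu_i)},
$$
where $P'_\br=dP_\br/dz$. In the last fraction the factors
$t^{r_i}\hmu_i-t^{r_j}\hmu_j$ cancel, so it equals
$w_\bk/P'_\bk(t^{k_i}\hmu_i)$. Hence the coefficient of $f(\bk)$ on the
left of (\ref{rec}) is
$$
\frac{w_\bk}{1-t^{-m}}\,\sum_{i=1}^p\
\mathop{\rm Res}_{z=t^{k_i}\hmu_i}\frac{P(z)}{z\,P_\bk(z)} .
$$
We have included the terms with $k_i=0$, which vanish because
$P(\hmu_i)=0$. The residues of $P/(zP_\bk)$ at all finite points add up to
$1$, and the residue at $0$ is $t^{-m}$. So the coefficient is $w_\bk$.
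\eop

For a matrix $M$ on $V_{(m)}$ we set
$\Tr_RM=q^{p(m-1)}\Tr_{R(1\dots m)}M$. As for $m=1$, this is $q^{-p}$ times
the categorical trace, which is the normalization implicit in
Proposition 23 of \cite{GS}.

\begin{corollary}
Identities (\ref{hN}) hold for all $p$, $m$, $\hbar$ and $s\ge0$ on every
NC orbit with distinct $\mu_i$. Their right hand sides are polynomials in
the $\mu_i$, and in this form they hold in the mREA itself.
\end{corollary}

\pf
Apply Proposition \ref{prop:N} to
$f=t^{(1-m)s}\bigl(x_1+\dots+x_m+\hbar\zeta^{-1}[m]\bigr)^s$. By
(\ref{sum}) and the proof of Corollary \ref{cor:CH}, we have
$f(X_1,\dots,X_m)S=L_{(m)}^s$ and $f(\bk)=\mu_\bk(m)^s$. Next,
$$
t^{k_i}\hmu_i-t^{k_j}\hmu_j=q^{k_i+k_j}
\bigl(q^{k_i-k_j}\mu_i-q^{k_j-k_i}\mu_j-\hbar\,(k_i-k_j)_q\bigr).
$$
Since $\sum_{i<j}(k_i+k_j)=(p-1)m$, this gives $w_\bk=q^{-pm}d_\bk(m)$.
\eop

\begin{remark}{\rm
Consider a nonzero NC orbit on which the $\mu_i$ are distinct, and so are
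the $\mu_\bk(m)$. By (\ref{hCH}), the Lagrange interpolation polynomials in
$L_{(m)}$ are idempotents $e_\bk(m)$, and they define the projective modules
of \cite{GS}. By (\ref{hN}), $\Tr_R\,e_\bk(m)=q^{-p}d_\bk(m)$. In
particular, no factor with $d_\bk(m)\ne0$ can be removed from (\ref{hCH}).}
\end{remark}

\end{document}
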